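\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{$F$-pure thresholds of hyperplane arrangements\\ and permanents in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\def\m{\mathfrak m}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\ord{\mathrm{ord}}
\def\mc{\mathcal}

\tableofcontents

\begin{abstract}
We relate the permanent conjecture of Alon, Linial and Meshulam to test ideals of hyperplane arrangements. A strong form of the conjecture is equivalent to a formula for an $F$-pure threshold. We give an exact criterion for this form which sees the sizes of flats only after rounding up to a multiple of $p$, and we verify it for some families in every dimension. We also show that the corresponding formula for the whole test ideal is false for every $p\ge 5$. The conjecture itself is not settled here.
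\end{abstract}

\section{Arrangements and Frobenius roots}

{\bf Introduction.} A list of vectors in $\F_p^n$ is an \emph{additive basis} if every vector is the sum of a sublist. Jaeger, Linial, Payan and Tarsi [JLPT] conjectured that a union of $c(p)$ linear bases is always additive, with $c(p)$ independent of $n$. Yu [Y] proved this for $p=3$. Keevash [Ke] and, independently, Zhou (see [Ke]) proved it for all $p$, with $c(p)=2(p-1)$. The expected value for odd $p$ is $c(p)=p$. It would follow from a conjecture of Alon, Linial and Meshulam [ALM] on permanents.

That conjecture belongs to a family. Let $M$ be a matrix with $n$ rows and set
$$L_i=\sum_e M_{ie}y_e\ \in\ k[y_e]/(y_e^2).$$
Suppose that $k$ has characteristic $p$ and that $M$ consists of $s$ invertible blocks side by side, $2\le s\le p$. The prediction is that
\begin{equation}\label{conj}
(L_1\cdots L_n)^{s-1}\ne 0,
\end{equation}
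see [WY, Conjecture 6.1]. The case $s=p$ is the conjecture of [ALM]. The case of two equal blocks is the permanent conjecture of Kahn and Tarsi. In characteristic zero (\ref{conj}) was recently proved by Wu and Yang [WY] and by Davis, using twisted de Rham cohomology of arrangements. A partial extension to positive characteristic is due to Pullagurla. We know the works of Davis and Pullagurla only through the account in [WY].

Our results are partial. We do not prove (\ref{conj}) in general, and we do not improve the bound $2(p-1)$ for arbitrary bases. We prove three things.
\begin{itemize}
\item The test ideal of a product of linear forms at exponents just below $1$ has explicit generators (Theorem~\ref{root}). This turns a strong form of the conjecture into a statement about an $F$-pure threshold.
\item The strong form is equivalent to a vanishing condition along flats which is weaker by up to $p-1$ at each flat (Theorem~\ref{round}).
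\item At exponents just below $1/p$ the test ideal of an arrangement can differ from the multiplier ideal (Theorem~\ref{small}). So the conjecture is not a special case of an equality between these two ideals.
\end{itemize}
The proof of Theorem~\ref{round} adapts the de Rham method of Wu--Yang and Davis, which rests on the theorem of Esnault, Schechtman and Viehweg [ESV]. We add the Cartier operator and allow an arbitrary starting form. The use of the conjugate spectral sequence in Section~4 follows Hara [H].

\vspace{0.1in}

{\bf Products of linear forms.} From now on $k$ is algebraically closed of characteristic $p$. Let $V$ be a vector space with basis $t_1,\dots,t_n$ and let $S=k[t_1,\dots,t_n]$, with graded maximal ideal $\m$. Let $E$ be a list of $N$ nonzero vectors $\ell_e$ spanning $V$; repetitions are allowed. Put
$$\ell_I=\prod_{e\in I}\ell_e,\qquad f=\ell_E,\qquad
J=\bigl(\,f/\ell_B\ :\ B\subset E \text{ a basis of } V\,\bigr).$$
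Take the $\ell_e$ as the columns of $M$. If $m\in\mathbb N^n$ and $|I|=\sum m_i$, then expanding both products gives
\begin{equation}\label{dual}
[y_I]\,\prod_i L_i^{m_i}\ =\ \Bigl(\prod_i m_i!\Bigr)\,[t^m]\,\ell_I .
\end{equation}
Both sides equal the permanent of the submatrix on the columns $I$, with row $i$ repeated $m_i$ times.

For a power $q$ of $p$ and an ideal $\mathfrak a$, let $\mathfrak a^{[q]}$ be the ideal generated by the $q$-th powers of elements of $\mathfrak a$. A form of degree $(p-1)n$ lies outside $\m^{[p]}$ exactly when its coefficient at $(t_1\cdots t_n)^{p-1}$ is nonzero. Thus the conjecture of [ALM] says that, for a union of $p$ bases, some $\ell_I$ of this degree is not in $\m^{[p]}$.

We call a list with $N=pn$ \emph{good} if $J\not\subset\m^{[p]}$, that is, if $I$ can be chosen with a basis as its complement. The \emph{strong form} of the conjecture says that every union of $p$ bases is good. A good list of vectors in $\F_p^n$ is an additive basis, by [ALM, Corollary 3.4].

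\vspace{0.1in}

{\bf The Cartier operator.} The Cartier operator $C$ acts on closed rational forms. It is additive and multiplicative, kills exact forms, fixes the forms $du/u$, and satisfies $C(u^p\omega)=uC(\omega)$. Write $dt=dt_1\wedge\dots\wedge dt_n$. For a form $g$ of degree $(p-1)n$ we have
\begin{equation}\label{cart}
C(g\,dt)=c^{1/p}\,dt,\qquad c=[(t_1\cdots t_n)^{p-1}]\,g .
\end{equation}

The \emph{Frobenius root} $\mathfrak a^{[1/q]}$ is the smallest ideal $\mathfrak b$ with $\mathfrak a\subset\mathfrak b^{[q]}$. For $q=p^j$ it satisfies $\mathfrak a^{[1/q]}dt=C^j(\mathfrak a\,dt)$. The test ideals $\tau(f^\lambda)$ decrease as $\lambda$ grows, and
$$\tau(f^{a/q})=(f^a)^{[1/q]}$$
for all integers $a\ge0$ [BMS]. The \emph{$F$-pure threshold} of $f$ is the supremum of those $\lambda$ with $\tau(f^\lambda)=S$.

\begin{theorem}\label{root}
If $q\ge N-n+1$, then $(f^{q-1})^{[1/q]}=J$. Consequently, for small $\epsilon>0$,
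$$\tau(f^{1-\epsilon})=J,\qquad \tau(f^{1/p-\epsilon})=J^{[1/p]}.$$
\end{theorem}

\emph{Proof:} We first recall a standard partial fraction expansion. Number the elements of $E$. Consider a fraction $1/\prod\ell_e^{a_e}$ whose support spans $V$ and contains a circuit. If $e_0$ is the first element of the circuit, then $1=\sum c_e\ell_e/\ell_{e_0}$, summed over its other elements.

Multiplying by this identity writes the fraction as a combination of fractions of the same degree. In each of them one unit of exponent has moved from some $e$ to $e_0$. The support still spans, because $e$ lies in the circuit, and $\sum e\,a_e$ has decreased. So the process ends. It expresses $1/f$ through fractions supported on bases, with all exponents at most $N-n+1\le q$. Hence
$$f^{q-1}=f^q\cdot\frac1f\ \in\ \sum_B S\cdot(f/\ell_B)^q=J^{[q]}.$$

Conversely, $dt/\ell_B$ is a nonzero multiple of $\bigwedge_{e\in B}d\ell_e/\ell_e$. For $q=p^j$ this gives
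$$C^j\bigl(f^{q-1}\cdot(f/\ell_B)\,dt\bigr)=f\,C^j(dt/\ell_B)=c\,(f/\ell_B)\,dt,\qquad c\in k^\times.$$
So $(f^{q-1})^{[1/q]}=J$, and $(f^{q-1})^{[1/pq]}=J^{[1/p]}$. These are the test ideals at the exponents $1-1/q$ and $1/p-1/(pq)$. The last assertion follows by monotonicity. $\square$

\begin{corollary}\label{fpt}
A list with $N=pn$ is good if and only if the $F$-pure threshold of $f$ equals $1/p$.
\end{corollary}

\emph{Proof:} Since $f$ has degree $pn>(p-1)n$, it lies in $\m^{[p]}$, and the threshold is at most $1/p$. Equality means that the graded ideal $J^{[1/p]}$ is the unit ideal, that is, $J\not\subset\m^{[p]}$. $\square$

\section{Rounding at flats}

{\bf The wonderful model.} A \emph{flat} $F$ is the sublist of all vectors of $E$ lying in a given subspace. Its size $|F|$ counts repetitions, and $r(F)$ is the dimension of its span. We call $F$ \emph{essential} if $0<r(F)<n$ and the matroid of $F$ is connected. All flats of rank one are essential when $n\ge2$. Let $\ord_F(g)$ be the largest $j$ such that $g$ lies in the $j$-th power of the ideal generated by $F$.

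Assume $n\ge2$. In $\P^{n-1}=\mathrm{Proj}\,S$ blow up the subspaces cut out by essential flats, in order of increasing dimension. The result is a smooth variety $X$ with a simple normal crossing divisor $D=\sum D_F$, one component for each essential flat [DP]. The complement $U=X\setminus D$ is the affine variety $\{f\ne0\}$.

Let $\sigma$ be the contraction of $dt$ with the Euler field. If $g$ is homogeneous of degree $N-n$, then $g\sigma/f$ is a rational $(n-1)$-form on $X$. As a section of $\Omega^{n-1}(\log D)$ its order along $D_F$ is
\begin{equation}\label{order}
\ord_F(g)+r(F)-|F|.
\end{equation}

We use the following result, which holds in any characteristic.

\begin{prop}\label{van}
$H^a(X,\Omega^i(\log D))=0$ for all $a>0$ and all $i$. The space $H^0(X,\Omega^{n-1}(\log D))$ is spanned by the forms $\sigma/\ell_B$.
\end{prop}

Eur [E] proves the vanishing for the model in which all flats are blown up. He also shows that the spaces of sections have the dimensions of the graded pieces of the reduced Orlik--Solomon algebra. That model is obtained from $X$ by blowing up intersections of components of $D$, which does not change these groups. The forms $\sigma/\ell_B$, with $B$ containing no broken circuit, are linearly independent [PS], and their number is the dimension in top degree.

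\vspace{0.1in}

{\bf A twisted complex.} Suppose that $p$ divides $N$, and fix a member $\ell_0$ of the list. Then $h=f/\ell_0^N$ is a unit on $U$. The connection $\nabla=d+dh/h$ has residue $|F|$ along $D_F$, because $N=0$ in $k$. For a divisor $A=\sum a_FD_F$ let
$$K(A)=\bigl(\Omega^\bullet(\log D)(A),\ \nabla\bigr).$$
By Proposition~\ref{van}, the hypercohomology of $K(0)$ is the cohomology of its complex of global sections.

\begin{lemma}\label{qis}
Suppose that all $a_F\ge0$ and that $p\nmid |F|-j$ whenever $1\le j\le a_F$. Then $K(0)\subset K(A)$ is a quasi-isomorphism.
\end{lemma}

\emph{Proof:} This is the usual residue argument, see [EV, Section 2]. Raise the coefficients one unit at a time. Suppose that the coefficient of $D_F$ goes from $j-1$ to $j$, and let $x$ be a local equation of $D_F$. Contraction with $x\,\partial/\partial x$ acts on the quotient complex, and its anticommutator with $\nabla$ is multiplication by $|F|-j$. This scalar is nonzero, so the quotient is acyclic. $\square$

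\vspace{0.1in}

{\bf The criterion.} A generator $g=f/\ell_B$ of $J$ satisfies $\ord_F(g)+r(F)\ge|F|$. The next theorem says that it is enough to get past the last multiple of $p$ below $|F|$. The form $g$ need not be a product.

\begin{theorem}\label{round}
Let $N=pn$. The list $E$ is good if and only if there is a form $g\notin\m^{[p]}$ of degree $(p-1)n$ such that, for every essential flat $F$,
\begin{equation}\label{crit}
\ord_F(g)+r(F)\ >\ p\bigl(\lceil |F|/p\rceil-1\bigr).
\end{equation}
\end{theorem}

\emph{Proof:} The case $n=1$ is trivial. If $E$ is good, a generator of $J$ outside $\m^{[p]}$ satisfies (\ref{crit}).

Conversely, let $g$ be given and put $a_F=\max(0,|F|-r(F)-\ord_F(g))$. By (\ref{order}), the form $\omega=g\sigma/f$ is a global section of the top term of $K(A)$. For $1\le j\le a_F$ the integer $|F|-j$ lies between $\ord_F(g)+r(F)$ and $|F|-1$. By (\ref{crit}) it is not divisible by $p$.

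Lemma~\ref{qis} and Proposition~\ref{van} show that $\omega$ has the same class in the hypercohomology of $K(A)$ as some form $\sum_B c_B\,\sigma/\ell_B$. On the affine variety $U$, hypercohomology is computed by global forms. So there is an $(n-2)$-form $\beta$ on $U$ with
$$\omega-\sum_B c_B\,\sigma/\ell_B=\nabla\beta .$$
Put $G=g-\sum_B c_B\,f/\ell_B$. Multiplying by $h$ gives $G\sigma/\ell_0^N=d(h\beta)$.

Pull this identity back to affine space and take the wedge product with $d\ell_0/\ell_0$. Since $(d\ell_0/\ell_0)\wedge\sigma=dt$, the form $G\,dt/\ell_0^N$ is exact. The function $\ell_0^N$ is a $p$-th power, so $G\,dt$ is exact as well. By (\ref{cart}), $G\in\m^{[p]}$. As $g\notin\m^{[p]}$, some $f/\ell_B$ lies outside $\m^{[p]}$. $\square$

\begin{corollary}
Let $E$ and $E'$ be lists of length $pn$ made of the same vectors, with different positive multiplicities. Suppose that each subspace spanned by an essential flat gives the same value of $\lceil|F|/p\rceil$ for both lists. Then $E$ is good if and only if $E'$ is.
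\end{corollary}

\emph{Proof:} The two lists have the same essential subspaces of rank at least two. In rank one every flat is essential. So condition (\ref{crit}) is the same for both. $\square$

\begin{corollary}\label{basis}
Let $E$ be a union of $p$ bases and let $T$ be any basis of $V$. Write $\kappa(F)$ for the number of elements of $T$ in the span of $F$. If
$$|F|\le p\,(\kappa(F)+1)$$
for every essential flat, then $E$ is good.
\end{corollary}

\emph{Proof:} Let $g$ be the $(p-1)$-st power of the product of the elements of $T$. The left side of (\ref{crit}) is then $(p-1)\kappa+r$, where $\kappa=\kappa(F)$ and $r=r(F)$. If $\kappa<r$, it exceeds $p\kappa$, while the right side is at most $p\kappa$. If $\kappa=r$, it equals $pr$, while $|F|\le pr$. $\square$

\section{Examples}

{\bf Flats that are intervals.}

\begin{prop}
Let $E$ be a union of $p$ bases. Suppose that $E$ has a cyclic ordering in which every essential flat is an interval. Then $E$ is good.
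\end{prop}

\emph{Proof:} Let $T$ consist of every $p$-th element, so that $|T|=n$. An essential flat $F$ contains either $\lfloor|F|/p\rfloor$ or $\lceil|F|/p\rceil$ elements of $T$. Both numbers are at most $r(F)$, since $|F|\le p\,r(F)$.

A circuit inside $T$ would span an essential flat $F$ containing $r(F)+1$ elements of $T$. Hence $T$ is a basis. We have $\kappa(F)\ge\lfloor|F|/p\rfloor$, and Corollary~\ref{basis} applies. $\square$

\vspace{0.1in}

The hypothesis holds whenever any two essential flats are nested or disjoint. There is no restriction on $n$, on $p$, or on the sizes of the flats. Over $\F_p$ such a union of $p$ bases is therefore an additive basis.

\vspace{0.1in}

{\bf Fewer blocks.} Let $M$ consist of $s\le p$ invertible blocks. Form $E$ from the columns of $M$ and $p-s$ copies of each $t_i$. This is a union of $p$ bases.

Suppose that $E$ is good. Remove the added factors $t_i$ from a product outside $\m^{[p]}$. What remains is a product of distinct columns containing a monomial $t^m$ with $s-1\le m_i\le p-1$ for all $i$. By (\ref{dual}), $\prod L_i^{m_i}\ne0$, and (\ref{conj}) follows.

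For $T=\{t_1,\dots,t_n\}$ every flat satisfies
$$|F|\le p\,\kappa(F)+s\,(r(F)-\kappa(F)).$$
So Corollary~\ref{basis} gives (\ref{conj}) when $s(n-1)\le p$.

If there are two equal blocks, an essential flat of rank at least two must contain some $t_i$. The Kahn--Tarsi conjecture therefore holds when $2(n-2)\le p$. Bounds of this kind are implicit in the method of [WY] and may overlap with those of Pullagurla; we do not claim them as new.

\section{An arrangement with a small test ideal}

{\bf Comparison with the multiplier ideal.} In characteristic zero, Musta\c t\u a [M] computed the multiplier ideals of an arrangement from its flats. At exponents just below $1/p$ his formula gives
$$\mc J=\{\,g\in S\ :\ \ord_F(g)\ge\lceil|F|/p\rceil-r(F)\ \text{ for all nonempty flats } F\,\}.$$
This ideal makes sense over $k$. For a union of $p$ bases it is the unit ideal. By Theorem~\ref{root}, the strong form of the conjecture would thus follow from the equality $\tau(f^{1/p-\epsilon})=\mc J$ for all arrangements. We show that this equality fails.

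Let $n=3$ and $p\ge5$. The Moore determinant
$$\Delta=\det\bigl(t_i^{\,p^j}\bigr)_{1\le i\le3,\ 0\le j\le2}$$
is the product of the equations of the $p^2+p+1$ lines defined over $\F_p$. Choose $p-1$ distinct such lines $\lambda_1,\dots,\lambda_{p-1}$, not all through one point, and put
$$f=\Delta^{p-1}/(\lambda_1\cdots\lambda_{p-1}).$$

\begin{theorem}\label{small}
For this $f$ and small $\epsilon>0$, the ideal $\mc J$ contains a form of degree $p^2-4$ which does not lie in $\tau(f^{1/p-\epsilon})$.
\end{theorem}

\emph{Proof:} We have $N=p^3-p$. Each line has multiplicity $p-1$ or $p-2$. Each $\F_p$-point lies on $p+1$ lines, at most $p-2$ of which were chosen. The corresponding flat therefore satisfies
$$p^2-p+1\le|F|\le p^2-1.$$
Thus $\lceil|F|/p\rceil$ equals $1$ for a line, $p$ for a point, and $p^2-1$ for the whole list.

The variety $X$ is the blow-up of $\P^2$ at its $\F_p$-points. Write $D=\Lambda+P$, where $\Lambda$ is the sum of the strict transforms of the lines and $P$ is the sum of the exceptional curves. Let $H$ be the pullback of the line $\ell_0=0$, and set
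$$\mc L=\mc O_X\bigl((p^2-1)H-\Lambda-pP\bigr).$$

Let $Z$ be the divisor of $h=f/\ell_0^N$. Multiplication by $h$ identifies $K(0)$ with the complex $(\Omega^\bullet(\log D)(-Z),d)$. The Cartier operator identifies the $b$-th cohomology sheaf of this complex with
$$\Omega^b(\log D)(-\lceil Z/p\rceil)=\Omega^b(\log D)\otimes\mc L,$$
see [H, Lemma 3.3]. Locally this says that the cohomology is spanned by logarithmic forms times monomials whose exponents are divisible by $p$. We obtain a spectral sequence
$$E_2^{a,b}=H^a\bigl(X,\Omega^b(\log D)\otimes\mc L\bigr)\ \Longrightarrow\ \mathbb H^{a+b}(K(0)).$$

By Proposition~\ref{van}, $\mathbb H^3(K(0))=0$. Since $X$ is a surface, the only differential that can affect $E_2^{2,1}$ is
$$d_2:E_2^{0,2}\longrightarrow E_2^{2,1}.$$
Hence $d_2$ is surjective.

Next we identify its source. We have
$$\Omega^2(\log D)\otimes\mc L\cong\mc O_X\bigl((p^2-4)H-(p-2)P\bigr).$$
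So $E_2^{0,2}$ is the degree $p^2-4$ part of $\mc J$, with a form $g$ corresponding to $g\sigma/\ell_0^{N/p}$. By Theorem~\ref{root}, the degree $p^2-4$ part of $\tau(f^{1/p-\epsilon})$ is spanned by the forms $C((f/\ell_B)\,dt)/dt$. Taking the wedge product with $d\ell_0/\ell_0$ identifies these with the images in $E_2^{0,2}$ of the classes of $\sigma/\ell_B$ in $\mathbb H^2(K(0))$. They are therefore killed by $d_2$.

It remains to show that $E_2^{2,1}\ne0$. By Serre duality, its dual is
\begin{equation}\label{serre}
H^0\Bigl(X,\ \Omega^1(\log D)\bigl(-(p^2-1)H+(p-1)P\bigr)\Bigr).
\end{equation}
Let $\eta$ be the determinant with rows $(t_i)$, $(t_i^p)$ and $(dt_i)$. It is a $1$-form of degree $p+2$ killed by contraction with the Euler field. The group $GL_3(\F_p)$ acts on both $\eta$ and $\Delta$ by the determinant. In the chart $(x,y,1)$,
$$\eta=xy\Bigl((x^{p-1}-1)\frac{dy}{y}-(y^{p-1}-1)\frac{dx}{x}\Bigr).$$

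As a logarithmic form, $\eta$ thus vanishes to order at least $1$ along the line $x=0$, and to order at least $2$ along the exceptional curve over the origin. By symmetry the same holds along all components of $\Lambda$ and $P$. The orders of $\Delta$ along these components are $1$ and $p+1$, respectively. Finally, $\eta/\Delta$ has degree $-(p^2-1)$. So $\eta/\Delta$ is a nonzero element of (\ref{serre}), and $d_2\ne0$. $\square$

\vspace{0.1in}

{\bf What remains.} Here $N/p=p^2-1$ is larger than $n$, so the example does not contradict the conjecture. For a union of $p$ bases the group $E_2^{0,n-1}$ is one-dimensional. The strong form then says that its generator survives in the analogous spectral sequence. Theorem~\ref{small} shows that a proof must use more than the divisibility of $N$ by $p$. We do not know whether the generator always survives.

\section{References}

\noindent
[ALM] N.~Alon, N.~Linial and R.~Meshulam, Additive bases of vector spaces over prime fields, \emph{J. Combin. Theory Ser. A} {\bf 57} (1991), 203--210.

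\noindent
[BMS] M.~Blickle, M.~Musta\c t\u a and K.~Smith, $F$-thresholds of hypersurfaces, \emph{Trans. Amer. Math. Soc.} {\bf 361} (2009), arXiv:0705.1210.

\noindent
[DP] C.~De Concini and C.~Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math.} {\bf 1} (1995), 459--494.

\noindent
[ESV] H.~Esnault, V.~Schechtman and E.~Viehweg, Cohomology of local systems on the complement of hyperplanes, \emph{Invent. Math.} {\bf 109} (1992), 557--561.

\noindent
[EV] H.~Esnault and E.~Viehweg, Lectures on vanishing theorems, DMV Seminar 20, Birkh\"auser, 1992.

\noindent
[E] C.~Eur, Cohomologies of tautological bundles of matroids, \emph{Selecta Math.} {\bf 30} (2024).

\noindent
[H] N.~Hara, A characterization of rational singularities in terms of injectivity of Frobenius maps, \emph{Amer. J. Math.} {\bf 120} (1998), 981--996.

\noindent
[JLPT] F.~Jaeger, N.~Linial, C.~Payan and M.~Tarsi, Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties, \emph{J. Combin. Theory Ser. B} {\bf 56} (1992), 165--182.

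\noindent
[Ke] P.~Keevash, A proof of the Additive Basis Conjecture, arXiv:2612.28575.

\noindent
[M] M.~Musta\c t\u a, Multiplier ideals of hyperplane arrangements, \emph{Trans. Amer. Math. Soc.} {\bf 358} (2006), 5015--5023.

\noindent
[PS] N.~Proudfoot and D.~Speyer, A broken circuit ring, \emph{Beitr\"age Algebra Geom.} {\bf 47} (2006), 161--166.

\noindent
[WY] H.~Wu and N.~Yang, Proof of the Weighted Permanent Conjecture, arXiv:2612.29378.

\noindent
[Y] Y.~Yu, The permanent rank of a matrix (part three): note on the additive basis conjecture, preprint (2025).

\end{document}
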